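\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\def\fks{\mathfrak{s}}
\def\fkn{\mathfrak{n}}
\def\fkq{\mathfrak{q}}
\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\bK{\mathbb{K}}

\begin{document}

\begin{center}
{\LARGE The Complete Charge Spectrum of the Cubic\\\smallskip for F-theory GUTs with two $U(1)$s}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
We determine exactly which $U(1)$ charges the fundamental and antisymmetric matter of $SU(n)$, $n\geq5$, can carry in an elliptic fibration realized as a cubic in $\bP^2$ with two extra sections. Arbitrary non-canonical tunings are allowed. For each distribution of the sections, all the allowed charges occur together in one fibration over a non-compact base. For $SU(5)\times U(1)^2$ the maximal number of differently charged ${\bf 10}$ representations is thirteen, where Tate's algorithm had so far produced three. We obtain the same classification for the Morrison--Park quartic and for the general $U(1)^2$ cubic. We also give an explicit $I_5$ form with five ${\bf 10}$ and seven ${\bf 5}$ curves, all differently charged, and a compact Calabi--Yau fourfold with exactly two $U(1)$s which contains the five ${\bf 10}$ curves.

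\tableofcontents

\section{Introduction}

Abelian gauge symmetries control the couplings of an F-theory Grand Unified Theory. They can forbid proton decay, and they can distinguish the generations if the ${\bf 10}$ representations of $SU(5)$ sit on curves with different charges. Each $U(1)$ comes from a rational section of the elliptic fibration, so the available charges are decided by geometry.

The standard fibrations are the quartic of Morrison and Park \cite{MP} for one $U(1)$, the cubic of \cite{BMPW,CKP} for two, and the more general cubic of \cite{CKPT}. Toric tops on a hypersurface give a single ${\bf 10}$ charge \cite{BGK}, and a complete intersection with two was found in \cite{BGK2}. Following the treatment of the quartic in \cite{KS}, Lawrie and Sacco \cite{LS} applied Tate's algorithm \cite{Bersh,KMSS} to the cubic. They found non-canonical models with up to three ${\bf 10}$ charges, the largest number we know of in an explicit $SU(5)\times U(1)^2$ fibration. Their list is incomplete, because a five-term and a seven-term polynomial in the discriminant were solved only in special cases.

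Lawrie, Sch\"afer-Nameki and Wong \cite{LSW} approached the question from the other side. Assuming that the sections are smooth divisors, they obtained a list containing all possible charges, without deciding which of them occur. Promising spectra were found in that list in \cite{KSW}, where a few further models were built in the general cubic.

In this paper we close the gap between constructions and bounds for all three hypersurfaces. We do not solve the polynomials of the algorithm over the ring of functions on the base. We first decide which codimension two fibers can be embedded in each hypersurface. We then run the algorithm over the function field, where every step is linear, and use it to place all these fibers in one model.

Several ingredients are borrowed. The description of matter by roots of the enhanced fiber, and of flops by Weyl reflections, is that of \cite{KV,Box}. The congruences obeyed by the charges are known \cite{BGK,CL}. The construction of genus one equations from divisors on the regular model follows an idea used over one-dimensional bases by Sadek \cite{Sadek}. Reading off charges from orders of vanishing was proposed, with different formulas, by Raghuram and Turner \cite{RT}.

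Section \ref{sec:sum} states the results and section \ref{sec:setup} sets up the geometry. The charges are classified in section \ref{sec:codim2} and realized simultaneously in section \ref{sec:tate}. Section \ref{sec:five} contains the explicit $SU(5)$ model.

\section{Overview and Summary}\label{sec:sum}

By \emph{the cubic} we mean the fibration studied in \cite{LS},
\begin{equation}\label{cubic}
\fks_1w^3+\fks_2w^2x+\fks_3wx^2+\fks_5w^2y+\fks_6wxy+\fks_7x^2y+\fks_8wy^2+\fks_9xy^2=0\,.
\end{equation}
It is the case $(\ell_0,\ell_1,\ell_2)=(x,\fks_7x+\fks_9y,y)$ of \emph{the general cubic}
\begin{equation}\label{gcubic}
\ell_0\ell_1\ell_2+w\,f_2(w,x,y)=0\,,
\end{equation}
where the $\ell_i$ are linear in $x,y$ and $f_2$ is quadratic. The sections $\Sigma_i$ are given by $w=\ell_i=0$. \emph{The quartic} is
\begin{equation}\label{quartic}
y^2+(b_0x^2+b_1wx+b_2w^2)y=c_0w^4+c_1w^3x+c_2w^2x^2+c_3wx^3\,,
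\end{equation}
with two sections $\Sigma_0,\Sigma_1$ at $w=0$. The coefficients are holomorphic on the base and the sections are distinct. The sections need not be smooth divisors.

Suppose that there is a split $I_n$ fiber, $n\geq5$, over a smooth divisor $S=\{z=0\}$. Orient the cycle of $n$ curves so that it meets $\Sigma_0,\Sigma_1,\Sigma_2$ in this order, and let $m_{ij}$ be the number of nodes passed between $\Sigma_i$ and $\Sigma_j$. We call $(m_{01},m_{12},m_{20})$ the \emph{distribution}. Its entries add up to $n$.

Matter in $\Lambda^r{\bf n}$ sits at the \emph{matter points}, where the fiber enhances to $I_{n+1}$ for $r=1$ and to $I^*_{n-4}$ for $r=2$. Let $Q_{ij}$ be $n$ times its charge under the Shioda image of $\Sigma_j-\Sigma_i$, so that $Q_{01}+Q_{12}+Q_{20}=0$. Define
\begin{equation}\label{sets}
\mathcal C_r(m,N)=\big\{\,nc-rm\ :\ c\in\bZ,\ \ \min(r,m)-N\leq c\leq N+\max(0,r+m-n)\,\big\}\,.
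\end{equation}

\begin{theorem}\label{T1}
Fix $n\geq5$, $r\in\{1,2\}$ and a distribution. Charges $Q_{ij}$ with sum zero occur at a matter point of some cubic \eqref{cubic} if and only if
\begin{equation}\label{rule}
Q_{01}\in\mathcal C_r(m_{01},2)\,,\qquad Q_{12}\in\mathcal C_r(m_{12},2)\,,\qquad Q_{20}\in\mathcal C_r(m_{20},1)\,.
\end{equation}
For the general cubic the last set is replaced by $\mathcal C_r(m_{20},2)$. For the quartic the condition is $Q_{01}\in\mathcal C_r(m_{01},2)$.
\end{theorem}

\begin{theorem}\label{T2}
For each of the three hypersurfaces, each $n\geq5$ and each distribution, there is a fibration over $S\times\bC$, with $S$ a Zariski open subset of $\bC$, with the following properties. The $I_n$ fiber enhances only at matter points. Every charge allowed by theorem \ref{T1} occurs, for both $r=1$ and $r=2$. The Mordell--Weil group is freely generated by the extra sections.
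\end{theorem}

Table \ref{tab:charges} lists the result for $SU(5)$ in the cubic, in the basis $(Q_1,Q_2)=(-Q_{20},Q_{01})$. This is the basis of \cite{LS}, up to an overall sign for each model and the removal of common factors of five. The remaining distributions follow by exchanging $\Sigma_0$ with $\Sigma_2$ and by reversing the orientation. Every charge in \cite{LS} appears in the table. The numbers of charges are compared in table \ref{tab:count}.

\begin{table}[t]
\centering\footnotesize
$\begin{array}{|c|c|l|l|}\hline
\text{Fiber}&\text{Distribution}&\text{Charges of }{\bf 5}&\text{Charges of }{\bf 10}\\\hline
I_5^{(012)}&(0,0,5)&(-5;-10..5),\ (0;-10..10),\ (5;-5..10)&\text{as for }{\bf 5}\\
I_5^{(01|2)}&(0,1,4)&(-1;-10..5),\ (4;-5..10)&(-2;-10..5),\ (3;-5..10)\\
I_5^{(01||2)}&(0,2,3)&(-2;-10..5),\ (3;-5..10)&(1;-5..5)\\
I_5^{(02|1)}&(1,4,0)&(-5;-6..4),\ (0;-6..9),\ (5;-1..9)&(-5;-7..3),\ (0;-7..8),\ (5;-2..8)\\
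I_5^{(02||1)}&(2,3,0)&(-5;-7..3),\ (0;-7..8),\ (5;-2..8)&(-5;-4..1),\ (0;-4..6),\ (5;1..6)\\
I_5^{(0|1|2)}&(1,1,3)&(-2;-6..4),\ (3;-6..9)&(1;-7..8)\\
I_5^{(1|0|2)}&(1,3,1)&(-4;-6..4),\ (1;-6..9)&(-3;-7..3),\ (2;-2..8)\\
I_5^{(0|1||2)}&(1,2,2)&(-3;-6..4),\ (2;-6..9)&(-1;-7..3)\\
I_5^{(0|2||1)}&(2,2,1)&(-4;-7..3),\ (1;-7..8)&(-3;-4..1),\ (2;-4..6)\\\hline
\end{array}$
\caption{All $SU(5)\times U(1)^2$ charges of the cubic. The entry $(a;b..c)$ means that $Q_1=a$ and that $Q_2$ runs from $b$ to $c$ in steps of five.}
\label{tab:charges}
\end{table}

\begin{table}[t]
\centering\footnotesize
$\begin{array}{|c|c|c|c|}\hline
\text{Fiber}&\text{All models of \cite{LS} combined}&\text{Cubic}&\text{General cubic}\\\hline
I_5^{(012)}&1,\ 7&13,\ 13&19,\ 19\\
I_5^{(01|2)}&2,\ 5&8,\ 8&14,\ 14\\
I_5^{(01||2)}&2,\ 6&3,\ 8&9,\ 14\\
I_5^{(02|1)}&1,\ 7&10,\ 10&14,\ 14\\
I_5^{(02||1)}&\text{none}&7,\ 10&9,\ 14\\
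I_5^{(0|1|2)}&2,\ 5&4,\ 7&10,\ 12\\
I_5^{(1|0|2)}&3,\ 5&6,\ 7&10,\ 12\\
I_5^{(0|1||2)}&2,\ 6&3,\ 7&8,\ 12\\
I_5^{(0|2||1)}&2,\ 5&5,\ 7&8,\ 12\\\hline
\end{array}$
\caption{The numbers of different ${\bf 10}$ and ${\bf 5}$ charges, in this order. The last two columns are exact maxima.}
\label{tab:count}
\end{table}

For $n=5$ the sets $\mathcal C_r(m,2)$ reproduce the lists (1.1) of \cite{LSW} with the largest and the smallest entry of each row removed. So those extreme charges never occur for a difference of marked sections in any of the three hypersurfaces, and all the other charges do.

\begin{theorem}\label{T3}
The form \eqref{model} below, which is polynomial in free parameters, has all five ${\bf 10}$ charges and all seven ${\bf 5}$ charges allowed for $I_5^{(0|2||1)}$. It specializes to a compact elliptic Calabi--Yau fourfold with canonical singularities, gauge algebra exactly $\mathfrak{su}(5)\oplus\mathfrak u(1)^2$, and five differently charged ${\bf 10}$ curves.
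\end{theorem}

Like the analysis of \cite{LS}, theorem \ref{T2} concerns an open patch of the base. The bounds of theorem \ref{T1} hold for compact models too, but we do not claim that a compact model attains thirteen. We also do not study the fibers in codimension three.

\section{Setup}\label{sec:setup}

Charges are computed at a general point $p$ of a matter locus. We may therefore restrict to a transverse surface and take the base $B$ to be a small bidisc with coordinates $(z,t)$ centered at $p$.

\subsection{Embeddings and Lops}\label{sec:lops}

Each hypersurface has a Weierstrass model, whose $f$ and $g$ are the classical invariants of its equation. They are characterized by the property that the residue differential of the hypersurface is, up to a constant, the Weierstrass differential \cite{Fisher}.

The cubic is an anticanonical hypersurface in $Z\times B$ with $Z=dP_2$, the blow up of $\bP^2$ at $\Sigma_0$ and $\Sigma_2$. The $(-1)$-curves of $Z$ form a chain $E_0,E_1,E_2$. The curve $E_i$ cuts out $\Sigma_i$, together with a vertical divisor over any common factor of $(\fks_8,\fks_9)$, $(\fks_7,\fks_9)$ or $(\fks_3,\fks_7)$ respectively. Such a factor $\phi$ is removed by the lops of \cite{LS},
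\begin{equation}
\begin{aligned}
(\fks_1,\fks_2,\fks_5,\fks_7,\fks_9)&\to(\phi^2\fks_1,\phi\fks_2,\phi\fks_5,\fks_7/\phi,\fks_9/\phi)\,,\\
(\fks_1,\fks_2,\fks_3,\fks_8,\fks_9)&\to(\phi\fks_1,\phi\fks_2,\phi\fks_3,\fks_8/\phi,\fks_9/\phi)\,,
\end{aligned}
\end{equation}
and the image of the second under $x\leftrightarrow y$. These rescalings preserve $f$, $g$ and the sections. Each removes a factor from $\fks_7\fks_9\neq0$, so after finitely many steps $E_i$ cuts out $\Sigma_i$ alone.

For the quartic let $Z$ be the resolution of $\bP^{(1,1,2)}$, blown up at $[0:1:0]$. Again $K_Z^2=7$ and the hypersurface is anticanonical. It misses the $(-2)$-curve, and $-K_Z$ is positive on every other curve. The sections are cut out by two $(-1)$-curves $E_0,E_1$ which meet once, after common factors of $b_0$ and $c_3$ are removed by the lop $(b_0,c_3,b_2,c_1,c_0)\to(b_0/\phi,c_3/\phi,\phi b_2,\phi c_1,\phi^2c_0)$ of \cite{KS}.

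Each pair of sections of the general cubic determines a quartic. Put $w=\zeta\ell_k$ in \eqref{gcubic} and divide by $\ell_k$. The result is a quadratic form in $x,y$. Its discriminant $\mathcal D(\zeta)$ has degree at most four, and $\mathcal D(0)$ is the square of $\det(\ell_i,\ell_j)$. So the curve $\eta^2=\mathcal D(\zeta)$ takes the form \eqref{quartic} after a shift of $\eta$, with marked sections $\Sigma_i,\Sigma_j$. The residue differential of the cubic becomes $\pm d\zeta/\eta$, so $f$ and $g$ are unchanged.

\subsection{Resolutions, Roots, and the Shioda Map}\label{sec:roots}

Call $p$ \emph{minimal} if, for a suitable coordinate $t$, the Weierstrass model restricted to $t=0$ is a minimal Weierstrass model. A matter point is a minimal point at which this restriction has type $I_{n+1}$ or $I_{n-4}^*$.

\begin{lemma}\label{duval}
Let $X\subset Z\times B$ be a cubic or a quartic and let $p$ be minimal. Then the slice $X_0=X\cap\{t=0\}$ is normal with du Val singularities, and its minimal resolution is the relatively minimal elliptic surface.
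\end{lemma}

\begin{proof}
The coefficients of the cubic do not all vanish at $p$, because $f$ and $g$ have degrees four and six in them. The quartic has a monic term. So $X_0$ is an integral Gorenstein surface, whose dualizing sheaf is generated by the residue two-form. This is the two-form of a minimal Weierstrass model, so it is holomorphic on any resolution of $X_0$. Hence the conductor of $X_0$ is trivial and its singularities are canonical. The minimal resolution has trivial canonical bundle, so it is relatively minimal.
\end{proof}

After a base change $t\to t^d$, a family of surfaces with du Val singularities has a simultaneous resolution $Y$ \cite{Artin}. Its slices $Y_t$ are relatively minimal elliptic surfaces over the $z$-disc. The lattice $H_2(Y_t,\bZ)\cong H_2(Y_0,\bZ)$ is the affine root lattice spanned by the components of the fiber over $p$. We write $\delta$ for the class of the fiber, and call the classes of square $-2$ \emph{roots}. The degree $\Sigma\cdot\gamma$ of a rational section on a root can be computed on $Y_t$ for small $t\neq0$, so it does not depend on the resolution.

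Now let $p$ be a matter point. Number the nodes of the $I_n$ fiber of $Y_t$ along the orientation, and let $\Theta_k$ be the component joining node $k$ to node $k+1$. Modulo $\delta$ the roots form the system $A_n$ or $D_n$, and in standard coordinates $\Theta_k=e_{k+1}-e_k$. The roots outside $A_{n-1}$ are $\pm(e_k-e_\infty)$ for $r=1$ and $\pm(e_k+e_l)$ for $r=2$. We write them as $\pm e_I$, where $I$ is a set of $r$ nodes. The $e_I$ are the weights of $\Lambda^r{\bf n}$.

No root is orthogonal to all the $\Theta_k$. It follows that the other fibers of $Y_t$ are irreducible. It also follows that no base change is needed. Indeed the monodromy around $t=0$ lies in the Weyl group and fixes each $\Theta_k$, since the fiber is split. It is therefore a product of reflections in roots orthogonal to the $\Theta_k$, and so is trivial.

As one goes round the cycle, the degree of $\Sigma_j-\Sigma_i$ on $e_k$ drops by one on passing $\Sigma_i$ and rises by one on passing $\Sigma_j$. Let $A_{ij}$ be the set of $m_{ij}$ nodes in between. Then for some integer $c$
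\begin{equation}\label{degrees}
(\Sigma_j-\Sigma_i)\cdot e_I=c-|I\cap A_{ij}|\,,\qquad Q_{ij}=nc-rm_{ij}\,.
\end{equation}
The second formula holds because the Shioda map corrects $\Sigma_j-\Sigma_i$ by vertical divisors, which have degree zero on the sum of the weights. The charge is therefore the average of the degrees.

The number $|I\cap A_{ij}|$ runs from $\max(0,r+m_{ij}-n)$ to $\min(r,m_{ij})$. On the roots of $A_{n-1}$ the degree is $0$ or $\pm1$. Hence for $N\geq1$
\begin{equation}\label{equiv}
Q_{ij}\in\mathcal C_r(m_{ij},N)\quad\Longleftrightarrow\quad|(\Sigma_j-\Sigma_i)\cdot\gamma|\leq N\ \text{ for every root }\gamma\,.
\end{equation}

\section{Fibers in Codimension Two}\label{sec:codim2}

For a root $\gamma$ write $v_1=(\Sigma_2-\Sigma_0)\cdot\gamma$ and $v_2=(\Sigma_1-\Sigma_0)\cdot\gamma$. By \eqref{equiv}, condition \eqref{rule} says that every root satisfies
\begin{equation}\label{hex}
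|v_1|\leq1\,,\qquad|v_2|\leq2\,,\qquad|v_2-v_1|\leq2\,.
\end{equation}
This hexagon contains thirteen lattice points: the origin and
\begin{equation}\label{six}
\pm(0,1)\,,\quad\pm(0,2)\,,\quad\pm(1,-1)\,,\quad\pm(1,0)\,,\quad\pm(1,1)\,,\quad\pm(1,2)\,.
\end{equation}
These are the singlet charges of the generic cubic \cite{BMPW,CKP}. We show that no tuning leaves the hexagon, and that there is no other constraint.

\subsection{The Bound}

\begin{prop}\label{bound}
Let $p$ be a minimal point, of any Kodaira type. In each of the three hypersurfaces, $|(\Sigma_i-\Sigma_j)\cdot\gamma|\leq2$ for all marked sections and all roots $\gamma$. In the cubic \eqref{cubic}, moreover, $|(\Sigma_2-\Sigma_0)\cdot\gamma|\leq1$.
\end{prop}

\begin{proof}
By section \ref{sec:lops} it is enough to treat the cubic and the quartic, and we may assume that $E_i$ cuts out $\Sigma_i$. Take a simultaneous resolution of $X$, and let $\varphi:Y_0\to X_0$ be the map on central slices. Adding a multiple of $\delta$ to $\gamma$ does not change the degrees in question, so we may assume that $\gamma$ is a divisor on $Y_0$ with $0<\gamma<\delta$. Then
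\begin{equation}
(\Sigma_i-\Sigma_j)\cdot\gamma=(E_i-E_j)\cdot\Gamma\,,\qquad\Gamma=\varphi_*\gamma\,.
\end{equation}
Here $\Gamma$ is a subdivisor of the anticanonical curve in $Z$ which lies over $p$. If $\Gamma$ is zero or the whole curve, the degree vanishes. Otherwise $k=-K_Z\cdot\Gamma$ satisfies $1\leq k\leq6$.

Suppose that $\gamma=\gamma'+\gamma''$ with both parts effective and non-zero. Each part has square at most $-2$, so $\gamma'\cdot\gamma''\geq1$. By Ramanujam's lemma on numerically connected divisors \cite{BHPV}, $h^0(\mathcal O_\gamma)=1$. The structure sheaf of the scheme-theoretic image of $\gamma$ injects into $\varphi_*\mathcal O_\gamma$, so it also has $h^0=1$. In particular the image has no embedded points. As $X_0$ is normal, $\varphi$ is an isomorphism over the generic points of $\Gamma$, so the image is the divisor $\Gamma$ itself. Riemann--Roch on $Z$ gives
\begin{equation}
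\Gamma\cdot(-K_Z-\Gamma)=2\chi(\mathcal O_\Gamma)\leq2\,.
\end{equation}
Write $\Gamma=-\frac k7K_Z+\Gamma_\perp$. The inequality becomes
\begin{equation}
-\Gamma_\perp^2\leq2-\frac{k(7-k)}7\leq\frac87\,.
\end{equation}
The classes $E_i-E_j$ lie in $K_Z^\perp$, which is negative definite. Their square is $-4$ if the two curves meet, and $(E_2-E_0)^2=-2$. By Cauchy--Schwarz the squared degree is at most $32/7<9$ in the first case and $16/7<4$ in the second.
\end{proof}

\subsection{Sections and Flops}

For the converse, let $\pi:Y\to B$ be a simultaneous resolution of a Weierstrass model at a minimal point. The fibers of $\pi$ are curves, so $H^2(Y,\mathcal O_Y)=0$, and every integral linear function on the root lattice is the class of a line bundle. Call a class \emph{admissible} if its degree on $\delta$ is positive and it is non-negative on the compact curves of $Y_t$ for $t\neq0$. For an admissible line bundle $H$ put $X_H=\mathrm{Proj}\bigoplus_k\pi_*H^k$. This space is unchanged by flops of $Y$. If $H$ is nef, it is obtained from $Y$ by contracting the curves on which $H$ has degree zero.

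\begin{lemma}\label{flops}
\begin{enumerate}
\item[(a)] An admissible class becomes nef after finitely many flops.
\item[(b)] An admissible line bundle of degree one is $\mathcal O(\Sigma)$ for a unique rational section $\Sigma$. If it is nef, $\Sigma$ is a holomorphic section of $Y$.
\item[(c)] Let $H$ be admissible and let $\Sigma$ be a rational section with $(H\cdot\gamma)(\Sigma\cdot\gamma)\geq0$ for all roots. Then $\Sigma$ is a holomorphic section of $X_H$.
\item[(d)] If $H$ is admissible of degree three, it embeds $X_H$ as a cubic in $\bP^2\times B$, with the same Weierstrass model as $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A component of the central fiber on which the class is negative does not deform to $Y_t$, so it can be flopped. The flop leaves the surface $Y_0$ unchanged and reflects all classes in this simple root \cite{BR}. The class is negative on finitely many positive roots, since it is positive on $\delta$. Each flop lowers their number by one.

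(b) By (a) we may assume that the bundle $\mathcal L$ is nef. As $K_Y$ is trivial, Kawamata--Viehweg vanishing gives $R^1\pi_*\mathcal L=0$. So $\pi_*\mathcal L$ is free of rank one and commutes with base change. On each $Y_t$, including $Y_0$, the divisor of a generator is a section plus an effective vertical divisor $V$ which contains no full fiber. In each fiber, $\mathcal L$ and this section each have degree one on a single component of multiplicity one, and degree zero on the others. Distinct components of multiplicity one define distinct elements of the discriminant group of the fiber, so the two components coincide. Then $V$ is orthogonal to all components, hence a sum of full fibers, hence zero. The divisor of the generator is thus finite and birational over $B$, so it is a holomorphic section. Any other effective divisor of $\mathcal L$ contains it.

(c) Flop until $H+\Sigma$ is nef. On each component the two summands do not have opposite signs, so both are nef. Now apply (b) and the map $Y\to X_H$.

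(d) Take $H$ nef. As in (b), $\pi_*H$ is free of rank three and commutes with base change. The contraction to $X_H$ is crepant, so the central fiber $C$ of $X_H$ has $\omega_C\cong\mathcal O_C$ and $h^0(\mathcal O_C)=1$. By duality, each proper subcurve $C'$ has $h^1(\mathcal O_{C'})=0$, and so $p_a(C')\leq0$. A line bundle with degree at least $2p_a(C')+1$ on every subcurve $C'\subseteq C$ is very ample \cite{CFHR}. This applies to $H$, which is ample of degree three. Since $Y\to X_H$ is crepant, the residue form of the cubic generates $K_Y$. Its invariants are therefore $f$ and $g$, up to rescaling by a unit.
\end{proof}

\subsection{Realizing the Charges}

\begin{prop}\label{exist}
Let $\lambda_0,\lambda_1,\lambda_2$ be admissible classes of degree one.
\begin{enumerate}
\item[(i)] If they satisfy \eqref{hex} on all roots, they are the classes of the marked sections of a cubic \eqref{cubic} with the same Weierstrass model as $Y$.
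\item[(ii)] If $p$ is a matter point and $|(\lambda_i-\lambda_j)\cdot\gamma|\leq2$ for all $i,j$ and all roots, the same holds with a general cubic \eqref{gcubic}.
\end{enumerate}
In both cases the divisor of $w$ on $Y$ is $\Sigma_0+\Sigma_1+\Sigma_2$.
\end{prop}

\begin{proof}
Choose sections $\Sigma_i$ in the classes $\lambda_i$. They can be taken distinct, because a holomorphic section can be moved along the component it meets. Put $H=\Sigma_0+\Sigma_1+\Sigma_2$ and $h_i=(H-3\Sigma_i)\cdot\gamma$, so that
\begin{equation}
h_0=v_1+v_2\,,\qquad h_1=v_1-2v_2\,,\qquad h_2=v_2-2v_1\,.
\end{equation}
If $H\cdot\gamma$ and $\Sigma_i\cdot\gamma$ have opposite signs then $|h_i|\geq4$. So by lemma \ref{flops}, $\Sigma_i$ is a holomorphic section of the cubic $X_H$ whenever $|h_i|\leq3$ on all roots.

(i) On the list \eqref{six} we have $|h_0|\leq3$, with equality only at $\pm(1,2)$, and $|h_2|\leq3$, with equality only at $\pm(1,-1)$. So $\Sigma_0$ and $\Sigma_2$ are holomorphic in $X_H$. Suppose that they pass through the same point of the central fiber.

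Assume first that this is a singular point of the slice $t=0$. Its exceptional curves span an irreducible root system, on which $H$ vanishes and neither $\Sigma_0$ nor $\Sigma_2$ vanishes identically. The span of those roots on which $\Sigma_0$ is non-zero is invariant under all reflections, so it is the whole space. Hence some root has $H\cdot\gamma=0$, $\Sigma_0\cdot\gamma\neq0$ and $\Sigma_2\cdot\gamma\neq0$. For this root $|h_0|\geq3$ and $|h_2|\geq3$, which is impossible.

The point is therefore smooth on the slice. It is also smooth on the fiber, since a section passes through it. Keeping $H$ and $\Sigma_2$ fixed, move $\Sigma_0$ to a general nearby point of the same component, and redefine $\Sigma_1$ by the bundle $H-\Sigma_0-\Sigma_2$. None of the classes changes.

Now $\Sigma_0$ and $\Sigma_2$ are disjoint holomorphic sections of $\bP^2\times B$. Choose coordinates in which they are $[0:0:1]$ and $[0:1:0]$. The equation then has the form \eqref{cubic}. The coordinate $w$ vanishes on $\Sigma_0+\Sigma_2$ and is part of a basis of $\pi_*H$. So it generates $\pi_*(H-\Sigma_0-\Sigma_2)$, and the rest of its divisor is $\Sigma_1$.

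(ii) In the hexagon $|v_1|,|v_2|,|v_2-v_1|\leq2$, the bound $|h_i|\leq3$ fails only at the corners $\pm(2,2)$ for $i=0$, $\pm(0,2)$ for $i=1$, and $\pm(2,0)$ for $i=2$. Roots of $A_{n-1}$ do not reach the corners. By \eqref{degrees}, two weights $e_I$ differ by at most two in each of $v_1$, $v_2$ and $v_2-v_1$, so any two corners reached by weights are adjacent. Three corners cannot be pairwise adjacent. Hence some $\Sigma_i$ is holomorphic in $X_H$.

Let $H'=\Sigma_j+\Sigma_k$ be the sum of the other two sections. Then $\pi_*H'$ consists of the linear forms vanishing on $\Sigma_i$, and so is a direct summand of $\pi_*H$. Let $w\in\pi_*H'$ have divisor $\Sigma_j+\Sigma_k$. If $H'$ and $\Sigma_j$ had opposite signs on a root, then $|(\Sigma_k-\Sigma_j)\cdot\gamma|\geq3$. So $\Sigma_j$, and likewise $\Sigma_k$, is holomorphic in $X_{H'}$. Thus $w$ does not vanish on the whole central fiber of $X_{H'}$. It is therefore part of a basis of $\pi_*H'$, and of $\pi_*H$. Use it as a coordinate. At $w=0$ the equation is a binary cubic with three rational roots, which factors as $\ell_0\ell_1\ell_2$ by Gauss's lemma.
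\end{proof}

\begin{proof}[Proof of theorem \ref{T1}]
The conditions are necessary by proposition \ref{bound} and \eqref{equiv}. Conversely, take the $SU(n)$ Tate form \cite{Bersh} at a general point of its $\Lambda^r{\bf n}$ locus, and let $\lambda_0$ be the class of its zero section. Given the distribution and the charges, \eqref{degrees} defines integral classes $\lambda_j-\lambda_i$ of degree zero. They are compatible because the charges add up to zero. Each $\lambda_i$ has degree one on one $\Theta_k$ and degree zero on the others, so it is admissible, and proposition \ref{exist} applies. For the quartic, take a cubic with $m_{20}=0$ and $Q_{20}=0$, and pass to the quartic of the pair $\Sigma_0,\Sigma_1$.
\end{proof}

Propositions \ref{bound} and \ref{exist}(i) do not use the $I_n$ fiber. So \eqref{hex} is also the exact condition for other simply laced gauge algebras, such as $SO(10)$ and $E_6$, at any point with a simultaneous resolution.

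\section{Tate's Algorithm}\label{sec:tate}

\subsection{The Algorithm over the Function Field}

Let $\bK$ be a field containing $\bC$. Let $F=\sum_kF^{(k)}z^k$ be a cubic or a general cubic over $\bK[[z]]$, with a split $I_n$ fiber and no node of $F^{(0)}$ on the line $w=0$. The models of proposition \ref{exist} are of this kind, with $\bK$ the field of meromorphic germs in $t$.

The curve $F^{(0)}=0$ is a nodal cubic, a conic with a line, or a triangle. Its components are the $\Theta_k$ met by the sections, and it has one node for each non-zero $m_{ij}$. The nodes and their branches are defined over $\bK$, as the fiber is split. After shifting one node to $x=y=0$,
\begin{equation}\label{start}
F^{(0)}=\ell_0^{(0)}\ell_1^{(0)}\ell_2^{(0)}+w\,TT'\,,
\end{equation}
with $T,T'$ linear in $x,y$. They are arbitrary for a nodal cubic. For a conic with a line through $\Sigma_i$ we have $T=\ell_i^{(0)}$. For a triangle we have $T=\ell_0^{(0)}$, and $T'$ is a multiple of $\ell_2^{(0)}$. In each case all the nodes are rational functions of the shift and of the coefficients in \eqref{start}.

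By Hensel's lemma each node $\fkn_{ij}$ extends to a critical point of $F(1,x,y)$ over $\bK[[z]]$. Let $c_{ij}(z)$ be the critical value. By the Morse lemma the equation near the node is $\xi\eta=c_{ij}$, so the distribution is determined by
\begin{equation}\label{crit}
\ord_zc_{ij}=m_{ij}\,.
\end{equation}
The coefficient of $z^k$ in $c_{ij}$ is $F^{(k)}(\fkn_{ij})$ plus a rational function of the lower order data. The nodes are affinely independent. At each order $k$ the conditions \eqref{crit} are therefore at most three independent linear equations for the coefficients of $w^3$, $w^2x$ and $w^2y$ in $F^{(k)}$, and we solve them for as many of these coefficients. If there are two equations, we use $w^3$ and a constant combination of $w^2x$ and $w^2y$ which separates the two nodes.

In this way the coefficients of $F$ become rational functions of free parameters $\theta$ in $\bK$, subject only to non-vanishing conditions. The coefficients of order $n$ and higher are all free. The parameters label the branches at the nodes, so they also fix the orientation.

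The five-term polynomial of \cite{LS} is the numerator of a leading coefficient of one $c_{ij}$, and the seven-term polynomial is the numerator of a product of two such coefficients. Over $\bK$ they present no obstruction. A non-canonical model is one in which some parameters have poles while the coefficients of $F$ do not.

\subsection{All Charges in One Model}

To control the Mordell--Weil group we use a theorem of Ravindra and Srinivas \cite{RS}: if $W$ is a normal projective variety of dimension at least four, and $X$ is a general member of an ample base point free linear system, then $\Cl(W)\to\Cl(X)$ is an isomorphism. It has the following consequence.

\begin{lemma}\label{lef}
Suppose that a linear system defines an injective morphism on a smooth variety $W^\circ$ of dimension at least four. Then $\Cl(W^\circ)\to\Cl(X^\circ)$ is surjective for a general member $X^\circ$.
\end{lemma}

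\begin{proof}
Apply the theorem to the normalization of the closure of the image, which contains $W^\circ$ as an open subset by Zariski's main theorem.
\end{proof}

\begin{proof}[Proof of theorem \ref{T2}]
Consider first the two cubics. For each allowed charge take the local model of proposition \ref{exist}, and center these models at distinct points $t_a\in\bC$. Their parameters $\theta_a$ are meromorphic germs at $t_a$. Keep the finitely many parameters of order less than $n+3$ in $z$. By the Chinese remainder theorem there are rational functions $\theta\in\bC(t)$ which agree with $\theta_a$ at every $t_a$ to any prescribed order. Let $F$ be the cubic which they define, with any polynomial terms of order $n+3$ and higher.

The coefficients of $F$ are rational in $\theta$, with denominators which are non-zero germs at $\theta=\theta_a$. If the order of agreement is high, they are therefore regular at $t_a$ and agree to high order with those of the local model. The non-vanishing conditions persist, so $F$ has a split $I_n$ fiber with the given distribution. On the slice $t=t_a$ the equation is unchanged modulo $z^{n+3}$, while the discriminant has order at most $n+2$. So $t_a$ is a matter point of the same type.

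To compare charges, interpolate linearly between $\theta_a$ and $\theta$, and between the higher order terms. The estimates above are uniform along this path. For a fixed small $t-t_a\neq0$, the surfaces $Y_t$ with their curves $\Theta_k$ and their three sections then form a smooth family over the path. The degrees \eqref{degrees} are constant in the family, so the charges are unchanged. Let $S$ be $\bC$ minus the finitely many other points at which a coefficient has a pole or the fiber enhances. For the quartic, start from the cubic with $m_{20}=0$ and pass to the pair $\Sigma_0,\Sigma_1$.

Finally, in the chart $w=1$ of any of the three hypersurfaces, add to the equation $z^{n+3}$ times a general polynomial of degree one in $x,y,z,t$. By the same interpolation this changes no charge. Lemma \ref{lef} applies on the open set $wz\neq0$ of the ambient space, which has dimension four and trivial class group. So the Picard group of the generic fiber is generated by the marked points. There is no relation among the extra sections, because the charges span a lattice of full rank.
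\end{proof}

\section{An $SU(5)$ Fiber with Five ${\bf 10}$ Curves}\label{sec:five}

\subsection{The Non-canonical Form}

Put $\sigma=\sigma_1\sigma_2$ and $\sigma'=\sigma_1'\sigma_2'$, and define
\begin{equation}
\begin{aligned}
L&=\omega w+\sigma'\rho'x+\sigma\rho\,y\,,&\qquad J&=\nu_0w+\sigma_1'\nu'x+\sigma_1\nu\,y\,,\\
M&=d\,w+\sigma_2'\mu\,x-a\rho\,y\,,&M'&=d'w-a'\rho'x+\sigma_2\mu'y\,,
\end{aligned}
\end{equation}
\begin{equation}
R=a'\mu\nu'x^2+a\mu'\nu\,y^2+\xi_1w^2+\xi_2wx+\xi_3wy+\xi_4xy\,.
\end{equation}
Let $G$ be any cubic of the form \eqref{cubic}. All the parameters are independent. The model is
\begin{equation}\label{model}
F=L\,(aL+\sigma M)(a'L+\sigma'M')+z\,(LR+MM'J)+z^2G=0\,.
\end{equation}
The $x^3$ and $y^3$ terms cancel at each order in $z$, so $F$ has the form \eqref{cubic}. The family is symmetric under exchanging $x$ with $y$ and primed with unprimed parameters. Write
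\begin{equation}
\alpha=a\sigma_1'\rho'+\sigma\mu\,,\qquad\beta=a\omega+\sigma d\,,\qquad D=\det(L,M,M')\,,
\end{equation}
and define $\alpha',\beta'$ by the symmetry. Over $z=0$ the fiber is the triangle
\begin{equation}
L_0=\beta w+\sigma_2'\alpha\,x\,,\qquad L_1=L\,,\qquad L_2=\beta'w+\sigma_2\alpha'y\,,
\end{equation}
with $\Sigma_i$ on $L_i$. By invariance, $f|_{z=0}$ is a constant multiple of $b^4$, where $b=\sigma\sigma'D$ is, up to sign, the determinant of the three lines.

In homogeneous coordinates the nodes are $\fkn_{01}=L\times M$, its mirror image $\fkn_{12}$, and $\fkn_{20}=L_0\times L_2$. Define $P$ and $P''$ by
\begin{equation}\label{Ps}
\rho P=(aM'J^2-\sigma RJ+\sigma^2\sigma'G)(\fkn_{01})\,,\qquad\alpha\alpha'P''=(R+aa'DJ)(\fkn_{20})\,,
\end{equation}
and let $P'$ be the mirror image of $P$. Appendix \ref{app:loci} shows that $D,P,P',P''$ are distinct irreducible polynomials.

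Near $\fkn_{01}$ use $L$ and $M$ as coordinates. Stationarity in $M$ gives $L=-zJ/\sigma\sigma'$ to first order. At $\fkn_{20}$ one has $(L,M,M')=D\,(\sigma\sigma',-a\sigma',-a'\sigma)$. Up to signs and higher orders in $z$, the critical values are therefore
\begin{equation}\label{cvals}
c_{01}=\frac{\rho P\,z^2}{\sigma^2\sigma'(\rho\sigma_2'\alpha)^3}\,,\qquad c_{20}=\frac{\sigma\sigma'D\alpha\alpha'P''\,z}{(\sigma_2\sigma_2'\alpha\alpha')^3}\,,
\end{equation}
and $c_{12}$ is the mirror image of $c_{01}$. By \eqref{crit} the fiber is a split $I_5$ with distribution $(2,2,1)$.

\subsection{$U(1)$ Charges}

The charges can be found without resolving. Let $\bK$ be the field of meromorphic germs on $S$ at $p$. By Tate's uniformization \cite{Silverman}, the points of the fiber over $\bK((z))$ form the group $\bK((z))^*/\fkq^{\bZ}$. Here $\fkq=\fkq_5z^5+\dots$, and $\fkq_5$ is a constant multiple of $\Delta_5/b^{12}$, with $\Delta_5$ the leading coefficient of the discriminant. Choose the isomorphism so that $\Sigma_j-\Sigma_i$ is represented by an element $u_{ij}$ of order $m_{ij}$. Then $\fkq=u_{01}u_{12}u_{20}$. For any rational section $\Sigma$ near $p$, let $u$ represent $\Sigma-\Sigma_0$, and put
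\begin{equation}
U(\Sigma)=\big(u^5/\fkq^{\,\ord_zu}\big)\big|_{z=0}\in\bK^*\,.
\end{equation}
Let $Q(\Sigma)$ be five times the charge under $\Sigma-\Sigma_0$.

\begin{lemma}\label{hol}
Let $p$ be an $SU(5)$ matter point with $\ord_p\fkq_5\equiv r\bmod5$. There is an integer $\kappa\equiv1\bmod5$ such that $\ord_pU(\Sigma)=\kappa\,Q(\Sigma)$ for all $\Sigma$.
\end{lemma}

\begin{proof}
Both $\ord_pU$ and $Q$ are homomorphisms from the group of local sections to $\bZ$. By \eqref{degrees} and lemma \ref{flops}(b), $Q$ is surjective. If $Q(\Sigma)=0$, then \eqref{degrees} shows that $\Sigma$ has the same class as $\Sigma_0$. By lemma \ref{flops} it is then a holomorphic section of the Weierstrass model through a smooth point of the central fiber. Over $z=0$ this model is $\eta^2=\xi^2(\xi+b^2)$, after rescaling $b$ by a constant, and $u^{\pm1}=(\eta-b\xi)/(\eta+b\xi)$. This function is a unit on the smooth part of the fibers, so $\ord_pU(\Sigma)=0$. Hence $\ord_pU=\kappa Q$ for an integer $\kappa$. Both $\ord_pU$ and $Q$ are congruent to $-r\ord_zu$ modulo five, so $\kappa\equiv1$.
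\end{proof}

For a triangle the $u_{ij}$ are given by the critical values. Write $w=\sum_kw_kL_k$ and $X_k=w_kL_k$. On the line $L_i$ the multiplicative coordinate which equals $1$ at $\Sigma_i$ and vanishes at $\fkn_{ij}$ is $-X_j/X_k$. The corresponding coordinate on $L_j$ is $-X_i/X_k$. The uniformization extends these to local coordinates $u/u(\Sigma_i)$ and $u(\Sigma_j)/u$ at the node, with product $u_{ij}$. The Morse lemma gives local coordinates with the same linear parts on the two lines and product $-w_0w_1w_2c_{ij}$. The two systems differ by units which equal $1$ at the node. By Cramer's rule $w_0w_1w_2=\pm\fks_7\fks_9/b^3$ at $z=0$, so to leading order
\begin{equation}
u_{ij}=\pm\frac{\fks_7\fks_9}{b^3}\,c_{ij}\,.
\end{equation}
In our model $\fks_7\fks_9|_{z=0}=(\sigma_2\sigma_2'\alpha\alpha')^2\sigma\sigma'\rho\rho'$. With \eqref{cvals} we find, up to signs,
\begin{equation}\label{us}
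u_{01}=\frac{\sigma_2^2\alpha'^2\rho'P\,z^2}{\sigma^4\sigma'^3\sigma_2'\alpha\rho D^3}\,,\qquad
u_{12}=\frac{\sigma_2'^2\alpha^2\rho P'\,z^2}{\sigma'^4\sigma^3\sigma_2\alpha'\rho'D^3}\,,\qquad
u_{20}=\frac{\rho\rho'P''\,z}{\sigma_2\sigma_2'\sigma\sigma'D^2}\,.
\end{equation}
Their product gives the discriminant,
\begin{equation}
\Delta_5\ \propto\ (\sigma_1\sigma_2\sigma_1'\sigma_2'D)^4\,\rho\rho'\alpha\alpha'PP'P''\,.
\end{equation}
At a general zero of one of the last seven factors the fiber is $I_6$ and $\ord_p\fkq_5=1$. At a general zero of $b$ we have $\Delta_5/b^4\neq0$. In the local $SU(5)$ Tate form \cite{KMSS} this means $a_{2,1}a_{3,2}\neq0$, so the fiber is $I_1^*$, and $\ord_p\fkq_5=-8$. Lemma \ref{hol} applies in both cases.

Table \ref{tab:five} lists the orders of \eqref{us} and the resulting pairs $(\ord_pU(\Sigma_2),\ord_pU(\Sigma_1))$. Each pair has greatest common divisor one or two, which forces $\kappa=1$. So these pairs are the charges $(Q_1,Q_2)$. They fill the last row of table \ref{tab:charges} exactly, although proposition \ref{bound} was not used to find them.

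\begin{table}[t]
\centering\small
$\begin{array}{|c|c|c|c|}\hline
\text{Matter Locus}&\ord_p(u_{01},u_{12},u_{20})&\text{Matter}&\text{Class in section \ref{sec:compact}}\\\hline
\sigma_1&(-4,-3,-1)&{\bf 10}_{-3,-4}&(1,0)\\
\sigma_1'&(-3,-4,-1)&{\bf 10}_{-3,1}&(0,1)\\
\sigma_2'&(-4,-2,-2)&{\bf 10}_{2,-4}&(1,0)\\
D&(-3,-3,-2)&{\bf 10}_{2,1}&(2,2)\\
\sigma_2&(-2,-4,-2)&{\bf 10}_{2,6}&(0,1)\\\hline
\rho&(-1,1,1)&{\bf 5}_{-4,-7}&\text{empty}\\
P''&(0,0,1)&{\bf 5}_{-4,-2}&(5,5)\\
\rho'&(1,-1,1)&{\bf 5}_{-4,3}&\text{empty}\\
\alpha&(-1,2,0)&{\bf 5}_{1,-7}&(1,1)\\
P'&(0,1,0)&{\bf 5}_{1,-2}&(6,9)\\
P&(1,0,0)&{\bf 5}_{1,3}&(9,6)\\
\alpha'&(2,-1,0)&{\bf 5}_{1,8}&(1,1)\\\hline
\end{array}$
\caption{The matter of the model \eqref{model}. Conjugate representations are understood.}
\label{tab:five}
\end{table}

\subsection{A Compact Fourfold}\label{sec:compact}

Let $B_3=\bP(\mathcal O\oplus\mathcal O(2,2))$ over $\bP^1\times\bP^1$, with fiber coordinates $[z:z']$. Let $S=\{z=0\}$ be the section with normal bundle $\mathcal O(2,2)$, so that $-K_{B_3}=2S$. Take the parameters to be general polynomials on $\bP^1\times\bP^1$ with bidegrees
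\begin{equation}
\begin{array}{c|c}
\text{Parameters}&\text{Bidegree}\\\hline
\rho,\ \rho',\ \mu,\ \mu',\ \text{coefficients of }G&(0,0)\\
\sigma_1,\ \sigma_2',\ a,\ d,\ \nu'&(1,0)\\
\sigma_1',\ \sigma_2,\ a',\ d',\ \nu&(0,1)\\
\omega,\ \nu_0,\ \xi_1,\dots,\xi_4&(1,1)
\end{array}
\end{equation}
The three terms of \eqref{model} then have bidegrees $(4,4)$, $(2,2)$ and $(0,0)$. So
\begin{equation}\label{compact}
z'^2F^{(0)}+zz'F^{(1)}+z^2G=0
\end{equation}
defines an anticanonical hypersurface $X\subset dP_2\times B_3$.

All the parameters move in base point free systems. By Bertini's theorem the loci of table \ref{tab:five} are therefore reduced curves without common components, in the classes shown, and they carry the listed charges. All five ${\bf 10}$ curves are present. Appendix \ref{app:global} shows that $X$ has canonical singularities and no further gauge factors, which completes the proof of theorem \ref{T3}. The fibration is not flat over finitely many points, such as $z=\alpha=\beta=0$.

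As a check, the classes satisfy the anomaly relation which equates $\sum_{\bf 5}Q_i^2[C]+3\sum_{\bf 10}Q_i^2[C]$ with $25$ times the height of the section, restricted to $S$. The sums are $(160,160)$ for $Q_1$ and $(340,340)$ for $Q_2$. The heights are $-2K_{B_3}-\frac45S$ and $-4K_{B_3}-\frac65S$.

\appendix

\section{Matter Loci of the $SU(5)$ Model}\label{app:loci}

In the coordinates $(w,x,y)$ the two nodes are
\begin{equation}
\fkn_{01}=\big(-\rho\sigma_2'\alpha,\ \rho\beta,\ \sigma_2'(\omega\mu-\sigma_1'\rho'd)\big)\,,\qquad
\fkn_{20}=\big(\sigma_2\sigma_2'\alpha\alpha',\ -\beta\sigma_2\alpha',\ -\beta'\sigma_2'\alpha\big)\,.
\end{equation}
The determinant
\begin{equation}
D=\omega(\sigma_2\sigma_2'\mu\mu'-aa'\rho\rho')-d\rho'\sigma_2\alpha'-d'\rho\sigma_2'\alpha
\end{equation}
is linear in $\omega,d,d'$, with coefficients which have no common factor. So it is irreducible.

At $\rho=0$ the node $\fkn_{01}$ is $[0:0:1]$, where $aM'J-\sigma R$ and $G$ vanish. So $P$ is a polynomial. It has degree one in the coefficients of $G$. A factor which is independent of $G$ must divide $\sigma^2\sigma'(\rho\sigma_2'\alpha)^3$, and each candidate is excluded as follows.
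\begin{itemize}
\item At $\sigma_1=0$ or $\sigma_2=0$ we have $\rho P=aD\,J(\fkn_{01})^2\neq0$.
\item At $\sigma_1'=0$ the coefficient of $\xi_1\nu_0$ in $\rho P$ is $\sigma(\rho\sigma_2'\alpha)^3\neq0$.
\item At $\sigma_2'=0$ we have $\rho P=-a'\sigma_1'\nu'^2\alpha(\rho\beta)^3\neq0$.
\item The $xy^2$ coefficient of $G$ enters $P$ multiplied by $\sigma^2\sigma'\sigma_2'^2\beta(\omega\mu-\sigma_1'\rho'd)^2$, which is divisible by neither $\rho$ nor $\alpha$.
\end{itemize}
So $P$ is irreducible, and by symmetry so is $P'$.

Since $F^{(1)}$ has no $x^3$ or $y^3$ term, its value $\sigma\sigma'D(R+aa'DJ)$ at $\fkn_{20}$ is divisible by $\alpha\alpha'$. So $P''$ is a polynomial. It has degree one in the $\xi_k$. The coefficients of $\xi_1$ and $\xi_4$ are $\sigma_2^2\sigma_2'^2\alpha\alpha'$ and $\sigma_2\sigma_2'\beta\beta'$, so only $\sigma_2$ or $\sigma_2'$ could split off. At $\sigma_2=0$ one finds $D=-a\rho\rho'\beta'$ and $P''=a^2\nu\rho'\sigma_2'\beta'^2\neq0$, and $\sigma_2'$ is excluded by symmetry. So $P''$ is irreducible. The four polynomials are distinguished by their dependence on $G$ and the $\xi_k$.

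\section{Global Properties of the Fourfold}\label{app:global}

\paragraph{Non-abelian factors.}
Away from $S$, divide \eqref{compact} by $z^2$. The eight coefficients are then translated by the general constant vector $G$. Reducible curves have codimension two in $|-K_{dP_2}|$. By Bertini's theorem $X$ is smooth away from $S$, and its fibers there are irreducible in codimension one. So there is no further non-abelian factor.

\paragraph{Abelian factors.}
Let $G$ and the $\xi_k$ vary. The resulting linear system is injective on the open set $wzz'L\neq0$. Indeed, the terms $z^2G$ determine $[w:x:y]$, and the terms $zz'L\xi_1w^2$ then determine the point of $B_3$. By lemma \ref{lef}, the Picard group of the generic fiber is generated by its points on $w=0$ and on $L=0$. The horizontal part of $X\cap\{L=0\}$ is irreducible by Bertini's theorem, and on the generic fiber it is linearly equivalent to $\Sigma_0+\Sigma_1+\Sigma_2$. So $\Sigma_1$ and $\Sigma_2$ generate the Mordell--Weil group. They are independent by table \ref{tab:five}.

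\paragraph{Singularities.}
We use standard properties of the log canonical threshold, $\mathrm{lct}$ \cite{Kollar}. With $l_1,l_2$ the exceptional coordinates of $dP_2$, the three lines are
\begin{equation}
L_0=\beta wl_2+\sigma_2'\alpha x\,,\quad L_1=\omega wl_1l_2+\sigma'\rho'xl_1+\sigma\rho yl_2\,,\quad L_2=\beta'wl_1+\sigma_2\alpha'y\,.
\end{equation}
Regard them as polynomials in the coordinates and the parameters together. They are homogeneous if $\omega$ has weight three, $x,y,d,d'$ have weight two, and all other variables have weight one. So the thresholds of their products are smallest at the origin.

On $w=\mu=\mu'=0$ the product $L_0L_2$ restricts to the squarefree monomial $aa'\sigma\sigma'\rho\rho'xy$. On $w=\mu=l_1=0$ the product $L_0L_1$ restricts to $a\sigma\sigma'\rho\rho'xyl_2$, and $L_1L_2$ is symmetric to this. Restriction cannot raise the threshold, so each $L_iL_j$ is log canonical. Averaging the three divisors gives $\mathrm{lct}(F^{(0)})\geq\frac23$. By Bertini's theorem the same holds on $dP_2\times S$.

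As $G$ varies, $X$ moves in a linear system whose base ideal is $\mathcal I=(F^{(0)}+zF^{(1)},z^2)$ in the chart $z'=1$. Rescaling $z$ degenerates this ideal to $(F^{(0)},z^2)$, so $\mathrm{lct}(\mathcal I)\geq\frac23+\frac12>1$. For general $G$ the pair $(dP_2\times B_3,X)$ is therefore purely log terminal. Thus $X$ is log terminal, and being Gorenstein it has canonical singularities.

\end{document}
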